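\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Un}{\mathrm{U}(1)}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\gtwo}{\texorpdfstring{\ensuremath{\mathrm{G}_2}}{G2}}

\begin{document}

\title{Infinitely many ALC \gtwo--manifolds of dihedral type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many diffeomorphism types of simply connected complete $7$-manifolds with holonomy \gtwo{} and an asymptotically locally conical (ALC) end of dihedral type. One such manifold was known, by work of Foscolo, Haskins and Nordstr\"om. Every second Betti number $b_2\geq 2$ occurs infinitely often among our examples, and infinitely many of them have no Killing fields. The metrics resolve orbifold quotients of $B\times S^1$, where $B$ is an asymptotically conical Calabi--Yau $3$-fold whose real locus is a union of copies of $S^1\times S^2$.
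\end{abstract}

\maketitle

\section*{Introduction}

An ALC \gtwo--manifold looks at infinity like a bundle of circles of fixed length over a $6$-dimensional cone. It is of \emph{cyclic type} if this bundle is orientable and of \emph{dihedral type} otherwise. The two types correspond to the $A_k$ and $D_k$ series of ALF gravitational instantons.

Foscolo, Haskins and Nordstr\"om constructed infinitely many simply connected examples of cyclic type \cite{FHN:AC,FHN:Coho1}. In \cite[Theorem A]{FHN} they constructed a $1$-parameter family of dihedral type on $S^3\times\mathcal{O}_{\PP^1}(-4)$, the analogue of the Atiyah--Hitchin metric predicted in \cite{Hori}. Dihedral ends also arise on free quotients of cyclic examples. To our knowledge, however, $S^3\times\mathcal{O}_{\PP^1}(-4)$ is the only simply connected dihedral example in the literature. It has $b_2=b_3=1$, and its metrics have cohomogeneity one.

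\subsection*{Main results}

Our first result shows that the dihedral series is infinite.

\begin{mtheorem}\label{A}
Let $b\geq 2$ be an integer, and set $n=1$ if $b$ is even and $n=2$ if $b$ is odd. For every integer $m>b$ there is a simply connected $7$-manifold $M$ with
\[
b_2(M)=b,\qquad b_3(M)=b+1+2m(nm-1)
\]
that carries complete ALC metrics of dihedral type with holonomy \gtwo.
\end{mtheorem}

By \cite[Theorem B]{FHN}, every ALC \gtwo--manifold of cyclic type has a circle symmetry. The dihedral family of \cite{FHN} has a $6$-dimensional symmetry group. One may therefore ask whether an ALC end always forces a continuous symmetry. It does not.

\begin{mtheorem}\label{B}
There are infinitely many diffeomorphism types of simply connected $7$-manifolds that carry complete ALC metrics of dihedral type with holonomy \gtwo{} and finite isometry group.
\end{mtheorem}

In both theorems the cone at infinity has a smooth cross-section and the circle bundle over it is flat. For an end of cyclic type, flatness forces a finite cover to be a Riemannian product \cite[Theorem C]{FHN}. Our examples show that this rigidity also fails in the dihedral case. They are analogues of the $D_2$ ALF spaces, which resolve $(\R^3\times S^1)/\Z_2$, see \cite{BM}. We obtain no new examples with a non-flat bundle at infinity or with $b_2\leq 1$.

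\subsection*{Resolving ALC orbifolds}

Joyce and Karigiannis \cite{JK} resolve compact \gtwo--orbifolds by gluing in a bundle of Eguchi--Hanson spaces. We need the ALC version of their theorem. We say that a \gtwo--orbifold has \emph{$A_1$ singularities} if each component of its singular set has a neighbourhood that is the quotient of a smooth \gtwo--manifold by an involution.

\begin{mtheorem}\label{C}
Let $(M_0,\varphi_0)$ be a complete torsion-free \gtwo--orbifold with $A_1$ singularities along a compact $3$-manifold $L$ and with an ALC end of rate $\nu<-1$. Suppose that $L$ has a nowhere vanishing harmonic $1$-form. Then there is a resolution $M\to M_0$ with
\[
\pi_1(M)\simeq\pi_1(M_0),\qquad b_j(M)=b_j(M_0)+b_{j-2}(L),
\]
where $M_0$ is regarded as a topological space. For small $t>0$ it carries torsion-free ALC \gtwo--structures $\tilde\varphi_t$ of rate $\max\{\nu,-3\}$ with the same asymptotic model as $\varphi_0$. As $t\to0$ these converge to $\varphi_0$ smoothly on compact subsets of $M_0\setminus L$.
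\end{mtheorem}

The approximate solutions are those of \cite{JK}. We correct them with a version of Joyce's existence theorem \cite[Theorem 11.6.1]{Joyce} for complete manifolds of bounded geometry. A different ALC version is given in \cite[\S 11.2]{FHN}.

\subsection*{Calabi--Yau 3-folds with compact real locus}

The main problem is to find orbifolds to which Theorem \ref{C} applies. Following a proposal made in the compact case in \cite[\S 7.5]{JK}, we use $(B\times S^1)/\Z_2$, where $\Z_2$ reflects the circle and acts antiholomorphically on a Calabi--Yau $3$-fold $B$. The difficulty is that the zeros of a harmonic form on the real locus depend on the Calabi--Yau metric, which is not explicit. Chiu, Platt and Spicer \cite{CPS} recently overcame this for certain compact K3-fibred $3$-folds.

We use a circle symmetry, which a compact $3$-fold with holonomy $\mathrm{SU}(3)$ cannot have. For \emph{every} rotationally symmetric metric on $S^1\times S^2$, a nonzero harmonic $1$-form has no zeros (Lemma \ref{lem:nozeros}). The simplest $3$-folds to which this applies are hypersurfaces $u^2+v^2=F(z,w)$ in $\C^4$ for which $\{F\geq0\}\subset\R^2$ is a union of annuli. They give Theorem \ref{A} for even $b$.

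For Theorem \ref{B} we find $3$-folds with a second, holomorphic involution that inverts the circle action and has compact fixed locus. After dividing by both involutions the circle still acts near the real locus, but it does not act globally.

\subsection*{Organisation of the paper}

Section \ref{sec:analysis} contains the analysis. Section \ref{sec:resolution} proves Theorem \ref{C} and the lemma on harmonic $1$-forms. Section \ref{sec:CY} constructs the Calabi--Yau $3$-folds, and Section \ref{sec:examples} proves Theorems \ref{A} and \ref{B}. Cohomology has real coefficients throughout.

\section{Deforming closed \gtwo--structures on complete manifolds}\label{sec:analysis}

In this section we recall the definition of an ALC end, prove the existence result that we need, and show that it preserves ALC asymptotics.

\subsection{ALC \gtwo--manifolds}

We follow \cite[\S 6.2]{FHN}. Let $(\omega_C,\Omega_C)$ be a Calabi--Yau cone over a closed $5$-manifold $\Sigma^+$, with radius $r$ and contact form $\eta$. Let $\theta$ be a connection on a principal circle bundle over $\Sigma^+$ whose pull-back to the cone is Hermitian Yang--Mills. The model $3$-form on the total space is
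\[
\varphi'_{\mathrm{BC}}=\theta\wedge\omega_C+\Real\Omega_C-\tfrac12r^2\eta\wedge d\theta .
\]
A \gtwo--structure $\varphi$ is \emph{ALC of cyclic type with rate $\nu<-1$} if the complement of a compact set can be identified with a region $\{r>R\}$ of the model so that
\[
|\nabla^j(\varphi-\varphi'_{\mathrm{BC}})|=O(r^{\nu-j})\qquad\text{for all }j\geq0 .
\]
It is \emph{of dihedral type} if instead this holds on a double cover of the end, and the deck transformation covers a free involution of $\Sigma^+$ and sends $(\theta,\omega_C,\Omega_C)$ to $(-\theta,-\omega_C,\overline{\Omega}_C)$. On an ALC end the curvature tends to zero and the injectivity radius is bounded below.

\subsection{An existence result}

Write $\Theta(\varphi)=\ast_\varphi\varphi$, and let $\pi_l$ denote the projection onto the component of type $l$ of a form. For a small $3$-form $\rho$ define a function $f$ and a $1$-form $\alpha$ by $f\varphi=\frac73\pi_1\rho$ and $\alpha\wedge\varphi=2\ast\pi_7\rho$. By \cite[Proposition 10.3.5]{Joyce},
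\begin{equation}\label{eq:Theta}
\Theta(\varphi+\rho)=(1+f)\ast\varphi+\alpha\wedge\varphi-\ast\rho+Q(\rho),
\end{equation}
where $Q$ is induced by a fixed smooth \gtwo--equivariant map that vanishes to second order at $0$.

The next proof uses Joyce's equation and his argument for the vanishing of the torsion \cite[\S 10.3]{Joyce}. We solve the linear problem by an $L^2$ projection, so that no Fredholm theory is required.

\begin{prop}\label{prop:deform}
For every $\Lambda\geq1$ there are $\varepsilon_0,C>0$ with the following property. Let $\varphi$ be a closed \gtwo--structure whose metric is complete, with $|\mathrm{Rm}|\leq\Lambda$ and injectivity radius at least $\Lambda^{-1}$. Let $\psi$ be a closed $4$-form such that $\beta=\Theta(\varphi)-\psi$ has compact support and
\[
\varepsilon:=\|\beta\|_{C^0}+\|\beta\|_{L^2}+\|d\beta\|_{L^{14}}\leq\varepsilon_0 .
\]
Then there is a smooth $3$-form $\rho$ such that $\varphi+\rho$ is torsion-free and
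\[
\|\rho\|_{\mathcal X}:=\|\rho\|_{C^0}+\|\rho\|_{L^2}+\|\nabla\rho\|_{L^{14}}\leq C\varepsilon .
\]
Outside the support of $\beta$ it satisfies
\begin{equation}\label{eq:end}
d\rho=0,\qquad d{\ast\rho}=dQ(\rho).
\end{equation}
\end{prop}

\begin{proof}
Set $N(\rho)=(1+f)\beta+Q(\rho)$. We first solve
\begin{equation}\label{eq:Joyce}
d\rho=0,\qquad d{\ast\rho}=dN(\rho).
\end{equation}
Let $\Pi$ be the $L^2$--orthogonal projection onto the closure of the space $d\Omega^2_c$. For a $4$-form $\gamma$ put $\|\gamma\|_{\mathcal Y}=\|\gamma\|_{L^2}+\|d\gamma\|_{L^{14}}$. The form $\rho=\Pi(\ast\gamma)$ satisfies $d\rho=0$, $d{\ast\rho}=d\gamma$ and $\|\rho\|_{L^2}\leq\|\gamma\|_{L^2}$.

Cover the manifold by balls $U$ of a radius depending only on $\Lambda$, such that the doubled balls $2U$ have bounded overlap and carry uniformly controlled harmonic coordinates. The elliptic estimate for $d+d^\ast$ and the Sobolev embedding give
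\[
\|\rho\|_{C^0(U)}+\|\nabla\rho\|_{L^{14}(U)}\leq C\big(\|d\gamma\|_{L^{14}(2U)}+\|\rho\|_{L^2(2U)}\big).
\]
Summing $14$th powers and using $\ell^2\subset\ell^{14}$, we obtain $\|\Pi(\ast\gamma)\|_{\mathcal X}\leq C\|\gamma\|_{\mathcal Y}$.

Since $\varphi$ is closed, $|\nabla\varphi|\leq C|d\beta|$. The product and chain rules therefore give $\|N(0)\|_{\mathcal Y}\leq\varepsilon$ and, for small $\rho$ and $\rho'$,
\[
\|N(\rho)-N(\rho')\|_{\mathcal Y}\leq C\big(\varepsilon+\|\rho\|_{\mathcal X}+\|\rho'\|_{\mathcal X}\big)\|\rho-\rho'\|_{\mathcal X}.
\]
So $\rho\mapsto\Pi(\ast N(\rho))$ is a contraction of a ball of radius $C\varepsilon$. Its fixed point is H\"older continuous and solves \eqref{eq:Joyce}. For small $\varepsilon_0$ this is a quasilinear system with injective symbol, so $\rho$ is smooth by Schauder theory.

Outside a compact set $|d^\ast\rho|\leq C|\rho||\nabla\rho|$. The right-hand side lies in $L^2$, because $\rho\in L^2\cap L^\infty\subset L^{7/3}$ and $\nabla\rho\in L^{14}$. The Weitzenb\"ock formula gives $\nabla\rho\in L^2$. Thus $f,\alpha,df,d\alpha\in L^2$, and Stokes' theorem on a complete manifold yields
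\begin{equation}\label{eq:Stokes}
\int d\alpha\wedge d\alpha\wedge\varphi=0,\qquad\int df\wedge\psi\wedge d\alpha=0 .
\end{equation}

By \eqref{eq:Theta} and \eqref{eq:Joyce},
\[
d\Theta(\varphi+\rho)=df\wedge\psi+d\alpha\wedge\varphi .
\]
It remains to show that $\mathcal E=\|df\|_{L^2}^2+\|d\alpha\|_{L^2}^2$ vanishes. Recall that $d\alpha\wedge\varphi=\ast(2\pi_7d\alpha-\pi_{14}d\alpha)$, and put $\gamma_1=df\wedge\ast\varphi$ and $\gamma_2=2\ast\pi_7d\alpha$. The first identity in \eqref{eq:Stokes} says that $\|\pi_{14}d\alpha\|_{L^2}^2=2\|\pi_7d\alpha\|_{L^2}^2$. Hence $\mathcal E\leq C(\|\gamma_1\|_{L^2}^2+\|\gamma_2\|_{L^2}^2)$. The second identity gives
\[
|\langle\gamma_1,\gamma_2\rangle_{L^2}|=2\Big|\int df\wedge\beta\wedge d\alpha\Big|\leq C\varepsilon\mathcal E .
\]
Finally, $\varphi+\rho$ is closed, so $d\Theta(\varphi+\rho)$ has no component of type $7$ with respect to $\varphi+\rho$ \cite[Proposition 1]{Bryant}. Hence $\|\gamma_1+\gamma_2\|_{L^2}^2\leq C\varepsilon^2\mathcal E$. Together these inequalities give $\mathcal E\leq C\varepsilon\mathcal E$, so $\mathcal E=0$ if $\varepsilon_0$ is small.
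\end{proof}

\subsection{Asymptotic behaviour on the end}

Where $\varphi$ is torsion-free we have $dQ(\rho)=a(\rho)\nabla\rho$, with $a$ smooth and $a(0)=0$. If $\|\rho\|_{C^0}$ is small, this term can be absorbed in the interior $L^p$ estimates for $d+d^\ast$, for $2\leq p\leq14$. Sobolev embedding and Schauder estimates then show that solutions of \eqref{eq:end} that are small in $C^0$ satisfy
\begin{equation}\label{eq:interior}
\|\rho\|_{C^j(U)}\leq C_j\|\rho\|_{L^2(2U)}
\end{equation}
on coordinate balls. The constants are uniform when $\varphi$ ranges over a $C^\infty$--precompact set of \gtwo--structures.

\begin{lemma}\label{lem:decay}
Let $\rho$ be a smooth solution of \eqref{eq:end} on a torsion-free ALC end, with $\|\rho\|_{\mathcal X}<\infty$. Then $|\nabla^j\rho|=O(r^{-3-j})$ for all $j\geq0$.
\end{lemma}

\begin{proof}
The form $\rho$ is uniformly continuous and square integrable, so it tends to zero at infinity. Take a ball of radius $cR$ in the cone, centred at distance $R$ from the vertex, with $c$ small and fixed. Pass to the universal cover of the circle bundle over this ball and rescale lengths by $R^{-1}$. On a coordinate ball $2U$ of fixed size, the resulting \gtwo--structures form a precompact family as $R\to\infty$.

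The ball $2U$ covers its image at most $CR$ times. The rescaled form therefore has squared $L^2$ norm at most $CR\cdot R^{-7}\|\rho\|^2_{L^2}$ on $2U$. Now apply \eqref{eq:interior} and scale back.
\end{proof}

\section{Resolving ALC \gtwo--orbifolds}\label{sec:resolution}

We now prove Theorem \ref{C} and give a criterion for its hypothesis on $L$.

\subsection{The Joyce--Karigiannis construction}

We quote the following result.

\begin{theorem}[{\cite[\S\S 6.1--6.4]{JK}}]\label{thm:JK}
Let $(M_0,\varphi_0)$ be a torsion-free \gtwo--orbifold with $A_1$ singularities along a compact $3$-manifold $L$ that has a nowhere vanishing harmonic $1$-form. There is a resolution $M\to M_0$, which replaces $L$ by an $S^2$--bundle over $L$, with fundamental group and Betti numbers as in Theorem \ref{C}. There are $K,\kappa>0$ and, for small $t>0$, a closed \gtwo--structure $\varphi_t$ and a closed $4$-form $\psi_t$ on $M$ with the following properties.
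\begin{enumerate}
\item $(\varphi_t,\psi_t)=(\varphi_0,\Theta(\varphi_0))$ outside a neighbourhood of $L$ that shrinks to $L$ as $t\to0$.
\item The form $\beta_t=\Theta(\varphi_t)-\psi_t$ satisfies
\[
\|\beta_t\|_{C^0}+t^{-7/2}\|\beta_t\|_{L^2}+t^{1/2}\|d\beta_t\|_{L^{14}}\leq Kt^\kappa .
\]
\item Over a fixed neighbourhood of $L$, the metric of $\varphi_t$ has $|\mathrm{Rm}|\leq Kt^{-2}$ and injectivity radius at least $t/K$.
\end{enumerate}
\end{theorem}

\begin{remark*}
In \cite{JK} the orbifold is compact, but these statements concern only a tubular neighbourhood of $L$. The forms are built on the normal bundle of $L$ and on its fibrewise resolution in \S\S 3--5 of that paper. They are cut off and estimated in \S 6, see Propositions 6.2 and 6.3 there. Compactness of $M_0$ is used only afterwards, to apply Joyce's existence theorem. That is the step we replace.
\end{remark*}

\begin{proof}[Proof of Theorem \ref{C}]
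Away from $L$ the geometry of $M_0$ is bounded. So the pair $(t^{-3}\varphi_t,t^{-4}\psi_t)$ satisfies the hypotheses of Proposition \ref{prop:deform}, with $\Lambda$ independent of $t$ and $\varepsilon\leq Kt^\kappa$. Scaling back, we obtain torsion-free structures $\tilde\varphi_t=\varphi_t+\rho_t$ with $\|\rho_t\|_{C^0}=O(t^\kappa)$. Lemma \ref{lem:decay} gives the asymptotics. On any compact subset of $M_0\setminus L$ the form $\rho_t$ solves \eqref{eq:end} for small $t$, so \eqref{eq:interior} gives smooth convergence.
\end{proof}

\begin{lemma}\label{lem:holonomy}
A complete simply connected manifold that is not flat and whose curvature tends to zero at infinity has no nonzero parallel vector field. In particular, a simply connected ALC \gtwo--manifold has holonomy \gtwo.
\end{lemma}

\begin{proof}
A parallel vector field splits off a line, and translating along this line shows that the curvature vanishes. A simply connected ALC \gtwo--manifold is not flat, since its volume growth is not Euclidean. If its holonomy were smaller than \gtwo, it would lie in $\mathrm{SU}(3)$ \cite[Theorem 10.2.1]{Joyce} and so fix a vector.
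\end{proof}

\subsection{Harmonic 1-forms with rotational symmetry}

The next lemma is an axisymmetric version of the classical index count for solutions of elliptic equations on surfaces, compare \cite{AM}.

\begin{lemma}\label{lem:nozeros}
Let $A$ be a compact annulus and $F$ a smooth function on $A$ that is positive in the interior and vanishes transversally along $\partial A$. Let $\Un$ act on
\[
L=\{(a,x)\in A\times\C:|x|^2=F(a)\}\simeq S^1\times S^2
\]
by rotating $x$. For every invariant metric on $L$, every nonzero harmonic $1$-form $\lambda$ is nowhere vanishing.
\end{lemma}

\begin{proof}
Let $\xi$ generate the action. The form $\lambda$ is invariant, so $\lambda(\xi)$ is constant. It is zero because $\xi$ has zeros.

The torus $\mathcal T=\{x\in\R\}\subset L$ meets every orbit. At $z\in\mathcal T$, the form $\lambda$ vanishes if and only if $\lambda|_{\mathcal T}$ does. Where $x\neq0$ this holds because $T_zL=T_z\mathcal T\oplus\R\xi$. Where $x=0$ it holds because $\lambda_z$ is invariant under the rotations about an axis contained in $T_z\mathcal T$.

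Let $z\in\mathcal T$ be a zero. Near $z$ write $\lambda=du$, where $u$ is harmonic, $u(z)=0$ and $\xi u=0$. By unique continuation $u$ has a first nonzero Taylor term $u_N$. It is a harmonic polynomial of degree $N\geq2$ on $T_zL$. There are two cases.

If $\xi(z)\neq0$, then $u_N$ is invariant under translation along $\xi(z)$. It is thus the pull-back of a harmonic polynomial in two variables under a projection that is an isomorphism on $T_z\mathcal T$.

If $\xi(z)=0$, then $u_N$ is invariant under rotations. On the unit sphere it is a multiple of $P_N(\cos\phi)$, where $\phi$ is the angle from the axis. The Legendre polynomial $P_N$ has $N$ simple roots in $(-1,1)$.

In both cases $u_N|_{T_z\mathcal T}$ is a product of $N$ pairwise independent real linear forms. Hence $z$ is an isolated zero of $\lambda|_{\mathcal T}$ of index $1-N<0$. The indices sum to the Euler characteristic of a torus, so there are no zeros.
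\end{proof}

\section{AC Calabi--Yau 3-folds with compact real locus}\label{sec:CY}

In this section we construct three series of asymptotically conical (AC) Calabi--Yau $3$-folds, labelled by $n\in\{1,2,4\}$. They are conic bundles over deformations of $\C^2/\Z_n$, which we describe as torus quotients.

\subsection{The varieties}

Fix integers $k\geq1$ and $m>2k$. Define a set $I\subset\Z$ with $n$ elements, numbers $a_j$ for $j\in I$, and a polynomial $P$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
n&I&a_j&P(s)\\ \hline
1&\{0\}&a_0=1&-\prod_{l=2}^{2k+1}(s-l)\\
2&\{\pm1\}&a_{\pm1}=\pm1&-\prod_{l=2}^{2k+1}(s-l)\\
4&\{\pm1,\pm2\}&a_{\pm1}=0,\ a_{\pm2}=\pm1&-\prod_{l=2}^{2k+1}(s^2-l^2)
\end{array}
\]
For a parameter $\tau$ consider the surface
\[
Y_\tau=\Big\{(p,q,s)\in\C^3:pq=\prod_{j\in I}(s-\tau a_j)\Big\}.
\]
The set $Y_\tau^\ast=Y_\tau\setminus\{0\}$ is smooth, and $0\in Y_1$ only when $n=4$. For $\tau=0,1$ let $R_\tau\subset Y^\ast_\tau$ be the real surface $\{q=\bar p,\ s\in\R\}$. Given $\epsilon_1,\epsilon_2>0$, put
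\[
H=p^{2m}+q^{2m}+3s^{nm},\qquad F_\tau=\tau^{nm}\big(P(s/\tau)-\epsilon_2\big)-\epsilon_1H .
\]
Since $\deg P<nm$, this is a polynomial in $(p,q,s,\tau)$, and $F_0=-\epsilon_1H$. Note that $F_1(0)<0$.

\begin{lemma}\label{lem:F}
One can choose $\epsilon_1,\epsilon_2>0$ so that the following hold.
\begin{enumerate}
\item $F_\tau$ vanishes transversally on $Y_\tau^\ast$ for $\tau=0,1$.
\item $F_0<0$ on $R_0$. The set $\{F_1\geq0\}\subset R_1$ consists of $k$ disjoint compact annuli in $\{s>1\}$ and, if $n=4$, their images under $-\mathrm{id}$.
\item The curve $\Gamma=\{F_1=0\}\subset Y_1^\ast$ is connected and has at least three punctures. For $n=1,2$ its Euler characteristic is $4m(1-nm)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Y_0$ we have $H=p^{2m}+3p^mq^m+q^{2m}$. On $Y_0^\ast$ this vanishes only where $pq\neq0$. There $u=p/q$ is a submersion, and $u^{2m}+3u^m+1$ has simple roots. This proves (i) for $\tau=0$. For $\tau=1$ it holds for all but finitely many $\epsilon_2$, given $\epsilon_1$.

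On $R_\tau$ we have $|p|^2\leq s^n$ and $s\neq0$, so $H\geq s^{nm}>0$. Hence $F_0<0$ on $R_0$, and $\{F_1\geq0\}\subset\{P\geq0\}$ on $R_1$. The latter set consists of the annuli $2l\leq s\leq2l+1$, for $1\leq l\leq k$, and their negatives if $n=4$. Since $P$ vanishes transversally along their boundaries, (ii) holds for small $\epsilon_1,\epsilon_2$.

For $n=1,2,4$ compactify $Y_1$ to $\PP^2$, to a smooth quadric in $\PP^3$, and to a quartic in $\PP(2,2,1,1)$, respectively. By (i) the closure of $\Gamma$ is smooth and transverse to the curve at infinity. It is ample, hence connected. For $n=1$ it is a plane curve of degree $2m$ with $2m$ points at infinity. For $n=2,4$ it has $4m$ points at infinity, and for $n=2$ it has bidegree $(2m,2m)$. The genus formula gives (iii).
\end{proof}

Fix such $\epsilon_1,\epsilon_2$. In coordinates $s$ and $(x_j,y_j)_{j\in I}$, set $p=\prod x_j$ and $q=\prod y_j$, and define the irreducible varieties
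\[
W_\tau=\{x_jy_j=s-\tau a_j\ \text{for all }j\in I\},\qquad
Z_\tau=\{xy=F_\tau(p,q,s)\}\subset W_\tau\times\C^2 .
\]
The torus $T=\{t\in(\C^\ast)^I:\prod t_j=1\}$ acts on $Z_\tau$ by
\[
(x_j,y_j,x,y)\longmapsto\big(t_jx_j,\ t_j^{-1}y_j,\ \chi(t)x,\ \chi(t)^{-1}y\big),\qquad\chi(t)=\prod_{j\in I}t_j^{\,j}.
\]
Let $X_\tau=Z_\tau/\!/T$ be the affine quotient, and let $\pi=(p,q,s)\colon X_\tau\to Y_\tau$. For $n=1$ the torus is trivial and $X_1$ is the hypersurface $xy=F_1(p,q,pq+1)$ in $\C^4$.

Put $\mu_j=|x_j|^2-|y_j|^2$ and $\mu=|x|^2-|y|^2$. By the Kempf--Ness theorem, each point of $X_\tau$ has a representative with closed orbit such that
\begin{equation}\label{eq:moment}
\mu_j+j\mu\quad\text{is independent of }j .
\end{equation}
This representative is unique up to the maximal compact subgroup of $T$. We use it to regard $\mu$ as a function on $X_\tau$.

\begin{lemma}\label{lem:smooth}
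Let $\tau=0$ or $1$.
\begin{enumerate}
\item Over $Y_\tau^\ast$, the variety $X_\tau$ is smooth and is a bundle of affine conics $xy=F_\tau$.
\item If $0\in Y_\tau$, there is exactly one point $o_\tau\in\pi^{-1}(0)$ with $\mu=0$, and $X_\tau\setminus\{o_\tau\}$ is smooth.
\item If $n=4$, a neighbourhood of $o_1$ is isomorphic to a neighbourhood of the vertex in $\{x_1y_1=x_{-1}y_{-1}\}/{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where at most one pair $(x_j,y_j)$ vanishes, the equations of $W_\tau$ have independent differentials and $T$ acts freely. The surface $Y_\tau^\ast$ is covered by the open sets $\{p\neq0\}$, $\{q\neq0\}$ and $\{s\neq\tau a_j\text{ for all }j\neq l\}$, for $l\in I$. Over each of them we can use $T$ to set $n-1$ of the $x_j$, or of the $y_j$, equal to $1$. So $W_\tau\to Y_\tau$ is a principal $T$--bundle over $Y_\tau^\ast$, and (i) follows from Lemma \ref{lem:F}(i).

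Consider a solution of \eqref{eq:moment} over the origin. If $\mu\neq0$, then $(x,y)\neq0$ and the $\mu_j$ are distinct, so at most one pair $(x_j,y_j)$ vanishes. Then $Z_\tau$ is cut out transversally and the stabiliser is trivial, so the quotient is smooth by Luna's slice theorem. If $\mu=0$, the $\mu_j$ are equal. They vanish, since otherwise $p\neq0$ or $q\neq0$. For $\tau=0$ all coordinates then vanish. For $\tau=1$ and $n=4$ we obtain $x_{\pm1}=y_{\pm1}=0$.

In the last case, over $\{F_1\neq0,\ s^2\neq1\}$ we can use $T$ to set $x_2=x_{-2}=x=1$. The residual group is $t_1=t_{-1}=\pm1$. This gives (iii) and completes (ii).
\end{proof}

Define $B=X_1$ if $n=1,2$. If $n=4$, let $B$ be the blow-up of $X_1$ at $o_1$. This is the standard crepant resolution by $K_{\PP^1\times\PP^1}$, with exceptional divisor $E\simeq\PP^1\times\PP^1$. We identify $\Gamma$ with the curve $\{x=y=0\}\subset B$.

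The open set $\{p\neq0,\ x\neq0\}\subset X_\tau$ is $\C\times\C^\ast\times\C^\ast$, with coordinates $s$, $p$ and $\zeta=x\prod x_j^{-j}$. Contracting the residue form of $Z_\tau$ with a basis of the Lie algebra of $T$ gives a nowhere vanishing holomorphic $3$-form on the smooth locus of $X_\tau$, and hence one on $B$. Up to a constant it is
\[
\Omega_\tau=ds\wedge\frac{dp}{p}\wedge\frac{d\zeta}{\zeta}.
\]
The group $\C^\ast$ acts by $(x,y)\mapsto(cx,c^{-1}y)$ and preserves $\Omega_\tau$.

\begin{lemma}\label{lem:pi1}
$B$ is simply connected.
\end{lemma}

\begin{proof}
The fundamental group $\Z^2$ of the Zariski open set $\{p\neq0,\ x\neq0\}$ surjects onto $\pi_1(B)$. One generator is a $\Un$--orbit, which is contractible in $B$ because the action has fixed points. For the other, note that $p,q$ are coordinates on $Y_1$ near $(0,0,1)$, and that $\pi$ has a local section there with $x\neq0$. This section lifts a small disc in $\{q=0\}$ to a disc in $B$ that bounds a second generator.
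\end{proof}

\subsection{The involutions}

For real $\tau$ define an antiholomorphic involution
\[
\iota(s,x_j,y_j,x,y)=(\bar s,\bar y_j,\bar x_j,\bar y,\bar x).
\]
If $n=4$, let $c_1=-1$ and $c_j=1$ for $j\neq1$, and define also
\[
\sigma(s,x_j,y_j,x,y)=(-s,\ c_jx_{-j},\ -c_jy_{-j},\ y,\ x).
\]
Both maps preserve $Z_\tau$ and normalise $T$. Moreover $\sigma^2$ is the element $t_j=c_jc_{-j}$ of $T$, and $\sigma\iota$ and $\iota\sigma$ differ by the element $t_j=-1$. Both elements lie in $\ker\chi$. So $\iota$ and $\sigma$ induce commuting involutions of $X_\tau$ and of $B$. They cover
\[
\iota(p,q,s)=(\bar q,\bar p,\bar s),\qquad\sigma(p,q,s)=(-p,-q,-s),
\]
and they satisfy
\begin{equation}\label{eq:zeta}
\iota^\ast\bar\zeta=\frac{F_\tau}{\zeta}\prod_{j\in I}(s-\tau a_j)^{-j},\qquad\sigma^\ast\zeta=-\frac{F_\tau}{\zeta}.
\end{equation}
Hence $\iota^\ast\Omega_\tau=\overline\Omega_\tau$ and $\sigma^\ast\Omega_\tau=\Omega_\tau$. The involution $\iota$ commutes with $\Un\subset\C^\ast$, whereas $\sigma$ inverts it. Let $G=\langle\iota\rangle$ if $n=1,2$, and $G=\langle\iota,\sigma\rangle$ if $n=4$.

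\begin{lemma}\label{lem:fixed}
The group $G$ acts freely on $X_0\setminus\{o_0\}$. Its fixed loci in $B$ are as follows.
\begin{enumerate}
\item The fixed locus of $\iota$ has one component over each annulus of Lemma \ref{lem:F}(ii). Each component is $\Un$--equivariantly of the form in Lemma \ref{lem:nozeros}.
\item If $n=4$, then $\sigma\iota$ has no fixed points, and the fixed locus of $\sigma$ consists of two disjoint copies of $\PP^1$ that are exchanged by $\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed locus of an antiholomorphic involution of a connected complex $3$-fold is a totally real $3$-manifold. No nonempty open subset of it lies in a proper complex subvariety. For $\iota$ and $\sigma\iota$ it is therefore enough to find the fixed points over $Y_\tau^\ast$ and take the closure.

At a point of $R_\tau$ the numbers $s-\tau a_j$ are all nonnegative, or $n$ is even and they are all nonpositive. So the point has a lift $w\in W_\tau$ with $y_j=\pm\bar x_j$, where the sign is independent of $j$. Then $\iota(w)=t\cdot w$ for $t=\pm(1,\dots,1)\in T$, and $\chi(t)=1$ because $\sum_{j\in I}j=0$. Thus $\iota$ acts on the conic over this point by $(x,y)\mapsto(\bar y,\bar x)$, with fixed set $\{|x|^2=F_\tau\}$. Over $R_1\cap\{s>1\}$ the lift can be chosen smoothly, by taking all but one of the $x_j$ positive. The claims about $\iota$ now follow from Lemma \ref{lem:F}(ii).

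Let $n=4$. At a fixed point of $\sigma\iota$ in $Y_\tau$ the number $s$ is imaginary and $-|p|^2=s^2(s^2-\tau^2)\geq|s|^4$. So the point is the origin. Hence $\sigma\iota$ acts freely on $B$ and on $X_0\setminus\{o_0\}$.

A fixed point of $\sigma$ in $X_\tau$ lies over the origin, and it has $\mu=0$ because $\sigma^\ast\mu=-\mu$. So it is $o_\tau$, and it remains to examine $E$. In the chart of Lemma \ref{lem:smooth}(iii) the two projections $E\to\PP^1$ are $\zeta=x_{-1}/x_1$ and $p/s=x_{-1}/y_1$. The second is $\sigma$--invariant. Write $F_1(0)=-c^2$ with $c>0$. By \eqref{eq:zeta}, $\sigma$ acts on the first by $\zeta\mapsto c^2/\zeta$ and $\iota$ acts by $\zeta\mapsto-c^2/\bar\zeta$. So $\sigma$ fixes the two curves $\{\zeta=\pm c\}$, and $\iota$ exchanges them.
\end{proof}

\subsection{The cone metric}

Give $s$ and $\tau$ weight $3$, the $x_j$ and $y_j$ weight $\frac32$, and $x$ and $y$ weight $\frac32nm$. This defines dilations $\delta_R\colon X_\tau\to X_{R^3\tau}$ for $R>0$, with $\delta_R^\ast\Omega_{R^3\tau}=R^3\Omega_\tau$. They commute with the compact group $\hat G=\Un\rtimes G$. We call a K\"ahler form \emph{$\hat G$--invariant} if its metric is, so that antiholomorphic elements change the sign of the form.

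\begin{prop}\label{prop:cone}
$X_0\setminus\{o_0\}$ carries a $\hat G$--invariant Calabi--Yau cone structure $(\omega_C,\Omega_0)$ whose dilations are the $\delta_R$.
\end{prop}

\begin{proof}
The dilations complexify, after rescaling the weights, to a $\C^\ast$--action. The quotient of $X_0\setminus\{o_0\}$ is an orbifold surface $V$ with branch divisor $\Delta$. Since $\Omega_0$ has positive weight, $(V,\Delta)$ is a log Fano pair. If this pair is K-polystable, then so is the cone \cite{LWX}. In that case the cone has a Ricci-flat K\"ahler cone metric with the given dilations, by Collins--Sz\'ekelyhidi \cite[Theorem 1.1]{CS}.

By Zhuang \cite[Theorems 1.1 and 1.2]{Zhuang}, a log Fano pair with an action of a reductive group $A$ is K-polystable if there is no $A$--invariant divisorial valuation. Indeed, instability is always detected by such a valuation, and a nontrivial equivariant test configuration with zero Futaki invariant is special and so also defines one. Symmetry is used in a similar way for torus actions of complexity one by S\"u\ss{} \cite{Suess}.

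Let $A$ be generated by the $\C^\ast$--action on $(x,y)$, the map $\alpha$ given by $x_j\leftrightarrow y_j$ and $x\leftrightarrow y$, and the map that multiplies one pair $(x_j,y_j)$ by $(e^{\pi i/m},e^{-\pi i/m})$. This is a finite extension of $\C^\ast$ acting on $(V,\Delta)$. The function field of $V$ is a finite extension of $\C(u,z)$, where $u=p/q$ and $z=\zeta^2/s^{nm}$.

Let $v$ be an $A$--invariant divisorial valuation. Its restriction to $\C(u)$ is trivial, since $u\mapsto1/u$ and $u\mapsto e^{2\pi i/m}u$ have no common fixed point in $\PP^1$. So its restriction to $\C(u,z)$ corresponds to a closed point of the projective line over $\C(u)$. This point is invariant under scaling $z$, so it is $z=0$ or $z=\infty$. But
\[
z\cdot\alpha^\ast z=\epsilon_1^2(u^m+u^{-m}+3)^2\in\C(u)
\]
gives $2v(z)=0$, a contradiction. So a Ricci-flat cone metric exists.

To make it invariant, consider the group of holomorphic and antiholomorphic automorphisms of the cone that commute with the $\delta_R$. It is a Lie group with finitely many components. Its identity component acts transitively on the Ricci-flat K\"ahler cone metrics with these dilations \cite{NS}, with maximal compact stabilisers \cite[\S 4.3]{MSY}. The stabilisers in the whole group are therefore maximal compact too. All maximal compact subgroups are conjugate, so one of the stabilisers contains $\hat G$. Finally, $\log|\Omega_0|$ is harmonic and dilation invariant, hence constant. We normalise it by scaling the metric.
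\end{proof}

\subsection{The AC metric}

We use the following case of results of Conlon--Hein \cite[Theorems 2.4 and 3.1]{CH}. Let $B$ be a complex $3$-fold with a holomorphic volume form $\Omega$. Let $\Phi$ be a diffeomorphism from the end of a Calabi--Yau cone $(\omega_C,\Omega_0)$ to the complement of a compact set in $B$, with $\Phi^\ast\Omega-\Omega_0=O(r^{-3})$. Then every compactly supported K\"ahler class contains a unique Ricci-flat K\"ahler form $\omega$ with $\Phi^\ast\omega-\omega_C=O(r^{-3})$. Here and below such estimates include the corresponding ones for all derivatives.

\begin{prop}\label{prop:AC}
$B$ carries a $\hat G$--invariant AC Calabi--Yau structure $(\omega,\Omega_1)$. It is asymptotic to $(\omega_C,\Omega_0)$ with rate $-3$ in a $\hat G$--equivariant chart at infinity.
\end{prop}

\begin{proof}
Choose homogeneous generators $z_l$, of weights $w_l>0$, for the $T$--invariant polynomials in $s,x_j,y_j,x,y$. They embed $\mathbb X=\bigsqcup_{\tau\in\R}X_\tau$ as a closed subset of some $\C^N\times\R$. By the proof of Lemma \ref{lem:smooth}, near $X_0\setminus\{o_0\}$ the space $\mathbb X$ is smooth and $\tau$ is a submersion.

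On a dilation invariant neighbourhood of this set choose a $\hat G$--invariant lift of $\partial_\tau$ that is homogeneous under dilations. Its flow maps $\Phi_\tau$ take open subsets of $X_0$ to $X_\tau$. They are $\hat G$--equivariant and satisfy
\[
\Phi_1\circ\delta_R=\delta_R\circ\Phi_{R^{-3}} .
\]
Thus $\Phi=\Phi_1$ is defined for large $r$. Any divergent sequence in $X_1$ can be dilated so that it subconverges to a point of $X_0\setminus\{o_0\}$. So the image of $\Phi$ is the complement of a compact set, and on this image
\begin{equation}\label{eq:radius}
C^{-1}r\leq\max\nolimits_l|z_l|^{1/w_l}\leq Cr .
\end{equation}
On $\{1\leq r\leq2\}$ we have $\Phi_\tau^\ast\Omega_\tau-\Omega_0=O(\tau)$ in every $C^j$ norm. By scaling, $\Phi^\ast\Omega_1-\Omega_0=O(r^{-3})$.

For $n=1,2$ the variety $B$ is affine, and we use the K\"ahler class $0$. For $n=4$ it is the blow-up of an affine variety, and we use the K\"ahler class $-[E]$. These classes are compactly supported. They are preserved by the holomorphic elements of $\hat G$ and reversed by the antiholomorphic ones. The result of Conlon--Hein gives $\omega$, and its uniqueness part gives invariance. The harmonic function $\log|\Omega_1|$ has a limit at infinity, so it is constant.
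\end{proof}

\section{Construction of ALC \gtwo--manifolds of dihedral type}\label{sec:examples}

We now apply Theorem \ref{C} to quotients of $B\times S^1$, and determine the topology and the symmetries of the resolutions.

\subsection{The resolutions}

Let $\vartheta$ be the coordinate on $S^1=\R/2\pi\Z$. Let $\iota$ act by $\vartheta\mapsto-\vartheta$, and let $\sigma$ act trivially on $S^1$. Then $G$ preserves the torsion-free \gtwo--structure
\[
\varphi_0=d\vartheta\wedge\omega+\Real\Omega_1
\]
on $B\times S^1$. Put $M_0=(B\times S^1)/G$.

\begin{prop}\label{prop:main}
Theorem \ref{C} applies to $M_0$. Its singular set consists of $2k$ copies of $S^1\times S^2$ if $n=1,2$, and of $2k+1$ copies if $n=4$. The resolution $M$ is simply connected. The structures $\tilde\varphi_t$ are ALC of dihedral type with rate $-3$ and have holonomy \gtwo.
\end{prop}

\begin{proof}
Let $\Sigma^+$ be the cross-section of $X_0$, divided by $\sigma$ if $n=4$. By Lemma \ref{lem:fixed} it is smooth, and $\iota$ acts freely on it. By Proposition \ref{prop:AC} the end of $M_0$ is therefore ALC of dihedral type with rate $-3$, for the flat connection $\theta=d\vartheta$.

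The fixed locus of $\iota$ in $B\times S^1$ is $\mathrm{Fix}(\iota)\times\{0,\pi\}$. For $n=1,2$ it has $2k$ components. For $n=4$ it has $4k$, which $\sigma$ exchanges in pairs. The induced metrics are $\Un$--invariant, so Lemma \ref{lem:nozeros} gives a nowhere vanishing harmonic $1$-form on each component.

For $n=4$ there is also the fixed locus of $\sigma$. It consists of two Riemannian products $\PP^1\times S^1$, which $\iota$ exchanges. On these $d\vartheta$ is harmonic and nowhere zero. The fixed loci of $\iota$ and $\sigma$ are disjoint, because $\sigma\iota$ acts freely. So each fixed component has setwise stabiliser of order two, and $M_0$ has $A_1$ singularities.

Finally, $M_0$ is the quotient of the simply connected space $B\times\R$ by the group generated by $(\iota,-\vartheta)$, $(\iota,2\pi-\vartheta)$ and, if $n=4$, $\sigma$. Each generator has a fixed point, so $\pi_1(M_0)=1$ by Armstrong's theorem \cite{Armstrong}. Theorem \ref{C} and Lemma \ref{lem:holonomy} complete the proof.
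\end{proof}

\subsection{Betti numbers}

\begin{proof}[Proof of Theorem \ref{A}]
Write $b=2k+n-1$ with $n\in\{1,2\}$ and $k\geq1$. Then $m>b\geq2k$, so Proposition \ref{prop:main} applies. It remains to compute the Betti numbers. Let $b_j^\pm(B)$ be the dimensions of the $(\pm1)$--eigenspaces of $\iota^\ast$ on $H^j(B)$.

The smooth hypersurface $D=\{x=0\}\subset B$ is a line bundle over $\Gamma$, so it is connected. Its complement $(W_1\times\C^\ast)/T$ is $\C^2\times\C^\ast$ if $n=1$, and $\mathrm{SL}(2,\C)/{\pm1}$ if $n=2$. The Gysin sequence
\[
0=H^1(B)\to H^1(B\setminus D)\to H^0(D)\to H^2(B)\to H^2(B\setminus D)=0
\]
shows that $H^2(B)$ has dimension $n-1$ and is spanned by $[D]$. The involution $\iota$ exchanges $D$ and $D'=\{y=0\}$ and reverses their coorientations. Since $D+D'$ is the divisor of $F_1$, we have $\iota^\ast[D]=-[D']=[D]$. Thus $b_2^+(B)=n-1$ and $b_2^-(B)=0$.

Since $B$ is affine, it has no cohomology in degrees above $3$. A smooth affine conic has Euler characteristic $0$ and a singular one has Euler characteristic $1$, so $B$ and $\Gamma$ have the same Euler characteristic. The Lefschetz number of $\iota$ is the Euler characteristic of its fixed locus, which is zero. Hence
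\[
n-b_3^+(B)-b_3^-(B)=4m(1-nm),\qquad n-b_3^+(B)+b_3^-(B)=0,
\]
and so $b_3^+(B)=n+2m(nm-1)$.

We have $b_j(M_0)=b_j^+(B)+b_{j-1}^-(B)$, and the singular set has $b_0=b_1=2k$. Theorem \ref{C} gives
\[
b_2(M)=n-1+2k=b,\qquad b_3(M)=n+2m(nm-1)+2k=b+1+2m(nm-1).\qedhere
\]
\end{proof}

\subsection{Examples without continuous symmetries}

From now on $n=4$. We first determine the continuous symmetries of $B$.

\begin{lemma}\label{lem:aut}
The identity component $\mathcal A$ of the automorphism group of $(B,\omega,\Omega_1)$ is $\Un$.
\end{lemma}

\begin{proof}
Let $\gamma\in\mathcal A$. The functions $p,q,s$ have weight at most $6$, so they are $O(r^6)$. Since $\gamma$ is an isometry, $\pi\circ\gamma=O(r^6)$ as well.

The variables $x$ and $y$ have weight $6m$. By \eqref{eq:radius}, along an orbit $c\mapsto c\cdot z$ of $\C^\ast$ we have $r=O\big((|c|+|c|^{-1})^{1/6m}\big)$. So the holomorphic map $c\mapsto\pi(\gamma(c\cdot z))$ is $O\big((|c|+|c|^{-1})^{1/m}\big)$. As $m>1$, it is constant.

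Let $\xi$ be the holomorphic generator of the $\C^\ast$--action. We have shown that $\gamma_\ast\xi$ is tangent to the fibres of $\pi$. Hence $\gamma_\ast\xi=h\xi$ for a holomorphic function $h$ on $\{\xi\neq0\}$. The action preserves $\Omega_1$, so at each fixed point at least two of its weights are nonzero. The zero set of $\xi$ thus has codimension at least two, and $h$ extends to $B$. It follows that $\mathcal A$ preserves this zero set, and therefore its component $\Gamma$.

By Lemma \ref{lem:F}(iii) the curve $\Gamma$ has finitely many automorphisms, so $\mathcal A$ fixes it pointwise. At $z\in\Gamma$ the linearisation of $\xi$ is $\mathrm{diag}(0,1,-1)$, and $d\gamma_z$ conjugates it to its multiple by $h(z)$. So $h(z)=\pm1$, and $h(z)=1$ because $\mathcal A$ is connected. Thus $d\gamma_z$ is diagonal. Being special unitary and trivial on $T_z\Gamma$, it is $\mathrm{diag}(1,c,c^{-1})$ with $|c|=1$. An isometry is determined by its $1$-jet at a point, so $\gamma$ is the action of $c\in\Un$.
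\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The manifolds of Proposition \ref{prop:main} with $n=4$ have $b_2(M)\geq2k+1$. They therefore realise infinitely many diffeomorphism types. Fix one of them. The isometry group of the metric of $\tilde\varphi_t$ is compact, since it preserves the compact set where $|\mathrm{Rm}|$ is maximal. So it suffices to show that there are no nonzero Killing fields for small $t$.

Suppose that $v_i\neq0$ is a Killing field for $\tilde\varphi_{t_i}$, where $t_i\to0$. Since the holonomy is \gtwo, the parallel $3$-forms are the multiples of $\tilde\varphi_{t_i}$. Hence $v_i$ preserves $\tilde\varphi_{t_i}$. Normalise so that $|v_i|+|\nabla v_i|=1$ at a fixed smooth point of $M_0$.

The pair $(v_i,\nabla v_i)$ is parallel for a connection determined by the metric and its curvature. The metrics converge smoothly on compact subsets of the smooth locus of $M_0$, which is connected. So a subsequence converges there to a nonzero vector field preserving $\varphi_0$. Its lift $v$ to $B\times S^1$ is $G$--invariant and is defined away from a submanifold of codimension four. The parallel section $(v,\nabla v)$ extends across this submanifold.

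By Lemma \ref{lem:holonomy} applied to $B$, the parallel vector fields on $B\times S^1$ are the multiples of $\partial_\vartheta$. So $v$ preserves $\partial_\vartheta$ and $d\vartheta$. It follows that $v=v_B+a\,\partial_\vartheta$, where $a$ is constant and $v_B$ is a vector field on $B$ that preserves $\omega$ and $\Omega_1$. By Lemma \ref{lem:aut}, $v_B$ is a multiple of the generator of $\Un$. Now $\iota$ reverses $\partial_\vartheta$ and $\sigma$ reverses the generator of $\Un$. Since $v$ is $G$--invariant, $v=0$, a contradiction.
\end{proof}

\end{document}
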